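\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\m}{\vec{\mu}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Blow-up in a spin drift-diffusion model]{Finite-time blow-up for the matrix
spin drift-diffusion model with non-constant precession vector}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
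The matrix drift-diffusion-Poisson model for spin-polarized electrons is known to
have global solutions when the precession vector is constant. This hypothesis is
shown to be necessary. In a bounded three-dimensional domain, for every smooth
non-constant precession vector and every nonzero spin polarization, there are
smooth, uniformly positive definite initial data for which the solution blows up
in finite time. The other parameters and the Dirichlet data are arbitrary, so
equilibrium boundary data and small relaxation times are included. The charge
density tends to $-\infty$ with an explicit self-similar profile, and the electric
energy diverges. The proof rests on a resonance between the spin-down density and a
thin filament of perpendicular spin, which produces negative densities, and on the
non-radial stability, up to finitely many modes, of a drift-dominated collapse.
\end{abstract}

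\maketitle

\section{Introduction}

In a ferromagnetic semiconductor, the mobility of an electron depends on the
orientation of its spin relative to the magnetization. The matrix drift-diffusion
model of Possanner and Negulescu \cite{PoNe11} accounts for this effect and retains
the full spin vector, which is needed when the direction of the magnetization
varies in space, as in a domain wall. However, the existence of global solutions
\cite{JNS15} and their convergence to a steady state \cite{HoJu20} were
established for a constant magnetization only. In this paper, we show that both
results fail for \emph{every} smooth non-constant magnetization, provided that the
scattering is spin-polarized. Although the electrons repel each other, solutions
with physically admissible initial data can collapse in finite time.

\subsection{Model equations}

The unknowns are the Hermitian density matrix $N(x,t)\in\C^{2\times2}$ and the
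electric potential $V(x,t)$. In scaled form, they satisfy
\begin{align}
  & \pa_t N-\diver\big(DP^{-1/2}(\na N+N\na V)P^{-1/2}\big)
  +\mathrm{i}\gamma[N,\m\cdot\vec\sigma]
  =\frac1\tau\Big(\frac12\tr(N)\sigma_0-N\Big), \label{1.N} \\
  & -\lambda^2\Delta V=\tr(N)-g(x)\quad\mbox{in }\Omega,\ t>0, \label{1.V} \\
  & N=\tfrac12n_D\sigma_0,\quad V=V_D\quad\mbox{on }\pa\Omega,\qquad
  N(0)=N^0\quad\mbox{in }\Omega. \label{1.bic}
\end{align}
Here $\sigma_0$ is the unit matrix, $\vec\sigma$ the vector of Pauli matrices,
$\m(x)$ the precession vector (the direction of the magnetization), and
$P=\sigma_0+p\,\m\cdot\vec\sigma$ with the spin polarization $p\in[0,1)$. The
positive constants $D$, $\gamma$, $\tau$, and $\lambda$ are the diffusivity, the
strength of the exchange field, the spin-flip relaxation time, and the Debye
length, and $g$ is the doping profile. Our standing assumptions are
\begin{equation}\label{1.A}
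\begin{aligned}
  & \Omega\subset\R^3\mbox{ is a bounded domain},\quad \pa\Omega\in C^{1,1},\quad
  \m\in W^{2,\infty}(\Omega;\R^3),\quad |\m|=1, \\
  & g\in L^\infty(\Omega),\quad n_D,V_D\in W^{2,q_0}(\Omega)\mbox{ for some }q_0>3,
  \quad n_D\ge0.
\end{aligned}
\end{equation}
As in \cite{HoJu20,JNS15}, weak solutions on $[0,T]$ are sought in the class
$$
  N-\tfrac12n_D\sigma_0\in L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega)).
$$
Each Hermitian $N^0\in L^2(\Omega)$ determines a unique weak solution on a maximal
interval $[0,T^*)$; see Lemma \ref{lem.local}.

Writing $N=\frac12n_0\sigma_0+\vec n\cdot\vec\sigma$, we introduce the spin-up,
spin-down, and perpendicular densities $n_\pm=\frac12n_0\pm\vec n\cdot\m$ and
$\vec n_\perp=\vec n-(\vec n\cdot\m)\m$. Then
\begin{equation}\label{1.dec}
  N=\tfrac12n_+(\sigma_0+\m\cdot\vec\sigma)+\tfrac12n_-(\sigma_0-\m\cdot\vec\sigma)
  +\vec n_\perp\cdot\vec\sigma,
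\end{equation}
and the map $N\mapsto DP^{-1/2}NP^{-1/2}$ multiplies the three summands by the
mobilities
$$
  D_+=\frac{D}{1+p},\qquad D_-=\frac{D}{1-p},\qquad D_\perp=\frac{D}{\sqrt{1-p^2}}.
$$

\subsection{State of the art}

For the spinless drift-diffusion equations, global existence and convergence to
equilibrium are classical; see Gajewski and Gr\"oger \cite{GaGr86}. The
two-component model for $n_\pm$ was analyzed by Glitzky \cite{Gli08}. Matrix models
were derived from spinorial Boltzmann equations in \cite{ElH14,PoNe11}.

If $\m$ is constant, the equations for $(n_+,n_-,V)$ form a closed system to which
maximum principle arguments apply. J\"ungel, Negulescu, and Shpartko
\cite[Theorem~1]{JNS15} used this to prove that, under \eqref{1.A} with constant
$\m$, every initial datum with bounded and nonnegative $n_\pm$ leads to a global
weak solution with bounded $n_\pm$. Holzinger and J\"ungel \cite{HoJu20} showed
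that these solutions converge exponentially to a spinless steady state if $n_\pm$
are initially bounded away from zero, the boundary data are close to equilibrium,
and $\tau$ is small. The initial data may be large. Both papers point out that the
constancy of $\m$ is essential to their arguments. A finite-volume scheme was
studied in \cite{CJS16}.

For non-constant $\m$, global solutions have been constructed for modified models.
Zamponi \cite{Zam14} assumed that the drift velocity saturates and left the case of
constant mobility, which is \eqref{1.N}--\eqref{1.bic}, for future work. A
simplified spin model was coupled to the Maxwell and Landau--Lifshitz equations in
\cite{ZaJu16}. To our knowledge, the global solvability of
\eqref{1.N}--\eqref{1.bic} with non-constant $\m$ has remained open.

A negative density attracts itself, so our result is related to blow-up in the
three-dimensional Keller--Segel equation. For self-similar solutions with parabolic
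scaling and their stability, see \cite{BCKSV99,GlSc24,LiZh25}. The closest work is
that of Liu, Wang, and Zhou \cite{LWZ25}, who constructed radial solutions in
$\R^3$ that collapse at the scales $(T-t)^{1/3+1/(2j)}$, $j\ge4$, with the
diffusion acting as a perturbation. Up to a dilation, the profile used below is
theirs with $j=12$. They expected extensions to non-radial solutions and bounded
domains. We need both, for a system, and include the proofs. The main obstacle in
our problem has no counterpart in chemotaxis: the collapsing state has the wrong
sign and must be reached from positive definite data.

\subsection{Main result and key ideas}

For $y\in\R^3$, we define $\overline W(y)\in(0,1]$ and $W(y)\in(0,1]$ by
\begin{equation}\label{1.W}
  \overline W+|y|^{24}\,\overline W^{\,9}=1,\qquad
  W=\frac{\overline W}{9-8\overline W}.
\end{equation}

\begin{theorem}[Finite-time blow-up]\label{thm.main}
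Let \eqref{1.A} hold, let $0<p<1$, and let $N^*\in L^\infty(\Omega;\C^{2\times2})$
be Hermitian. Let $B\subset\Omega$ be an open ball in which $\m$, $g$, and $N^*$
are of class $C^\infty$ and $\m$ is not constant. Then there exists a positive
semidefinite $N^1\in C_c^\infty(B;\C^{2\times2})$ such that the weak solution to
\eqref{1.N}--\eqref{1.bic} with $N^0=N^*+N^1$ has a finite maximal existence time
$T^*$. Moreover, there are $\ell_*>0$ and a smooth curve $x_*:[0,T^*]\to B$ such
that, as $t\to T^*$,
\begin{equation}\label{1.prof}
  (T^*-t)\,N\big(x_*(t)+\ell_*(T^*-t)^{3/8}y,\,t\big)\to
  -\frac{\lambda^2}{2D_-}W(y)\big(\sigma_0-\m(x_*(T^*))\cdot\vec\sigma\big)
\end{equation}
locally uniformly in $y\in\R^3$. In particular, $\inf_\Omega\tr N(t)\to-\infty$,
$\|N(t)\|_{L^q(\Omega)}\to\infty$ for all $q>9/8$, and, for some $c>0$ and all $t$
close to $T^*$,
\begin{equation}\label{1.energy}
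  \int_\Omega|\na V(t)|^2dx\ge c\,(T^*-t)^{-1/8}.
\end{equation}
\end{theorem}

Together with \cite{JNS15}, this decides when the model is globally solvable.

\begin{corollary}[Criterion for global solvability]\label{cor.iff}
Let \eqref{1.A} hold, let $0\le p<1$, and let $\m$, $g\in C^\infty(\Omega)$.
Problem \eqref{1.N}--\eqref{1.bic} has a global weak solution for every bounded
positive semidefinite $N^0$ if and only if $p=0$ or $\m$ is constant.
\end{corollary}

If $N^*$ is a positive multiple of $\sigma_0$, then $N^0$ is smooth and uniformly
positive definite. Since $\tau$, $n_D$, and $V_D$ are arbitrary, the decay theorem
of \cite{HoJu20} also fails for every smooth non-constant $\m$ and every $p>0$,
however small $p$ and $\na\m$ may be. The question of an entropy structure was
raised in \cite{HoJu20,JNS15}. For non-constant $\m$, \eqref{1.energy} shows that
there is no Lyapunov functional that is finite for smooth positive definite data
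and controls the electric energy. It also rules out a continuation beyond $T^*$
with locally bounded electric energy.

The proof uses data of size $1/\eps$ on a time interval of length $O(\eps)$. In
this regime, the diffusion, precession, and relaxation terms are of order $\eps$.
The densities $n_+$, $\vec n_\perp$, and $n_-$ are transported by the electric
field $E$ with three different speeds, and $n_-$ has a source proportional to
$-\vec n_\perp\cdot(E\cdot\na)\m$.

The first and main idea makes this source effective. Positivity requires
$|\vec n_\perp|^2\le n_+n_-$ initially. Thus a large source comes with large
positive charges, whose repulsion dilutes it. We avoid this by placing the data on
a thin curved filament, which splits at once into three filaments with different
speeds. The curve is chosen such that one spin-down characteristic runs along the
uncharged $\vec n_\perp$-filament for a whole time interval. Because
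$D_--D_\perp\neq D_\perp-D_+$, all other crossings take place at isolated times. On
the resonant characteristic, $n_-$ becomes negative and follows a Riccati equation
that blows up.

This does not yet produce a singularity of the parabolic system, since diffusion
can stop a collapse that has the wrong shape. The second idea is to prescribe the
shape. We place a small copy of the profile $-W$ on the resonant characteristic
shortly before the intended blow-up time and solve an effective scalar equation
backward in time. In this direction the equation is repulsive. The Riccati equation
guarantees that the result at $t=0$ is only a shallow dent in $n_-$, which does not
destroy the positivity.

Third, we show that the collapse persists in the full system after finitely many
parameters of the dent have been adjusted. Since $3/8<1/2$, the diffusion remains a
perturbation, and since $n_-$ has the largest mobility, the other components stay
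negligible. This part follows the approach of \cite{MRRS22}, see also
\cite{CGSS23,LiZh24}: the linearized operator is dissipative in a Sobolev space of
high order up to a compact part, and the unstable modes are removed by a
topological argument.

Section \ref{sec.drift} contains the filament construction. Section \ref{sec.unif}
provides the estimates in the rescaled variables, and Section \ref{sec.proof} the
proofs of Theorem \ref{thm.main} and Corollary \ref{cor.iff}. Bounds away from the
singularity and the local solvability are deferred to the appendix.

\section{The drift-dominated equations}\label{sec.drift}

We work under the assumptions of Theorem \ref{thm.main}. We write $B_r$ for the
ball of radius $r$ around the origin and $\|\cdot\|_q$ for the $L^q$ norm. The
origin and $R>0$ are chosen such that $\na\m(0)\neq0$ and
$\overline B_{14R}\subset B$. We fix two cut-off functions with values in $[0,1]$,
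$$
  \chi\in C_c^\infty(B_{9R}),\quad \chi=1\mbox{ in }B_{8R},\qquad
  \widetilde\chi\in C_c^\infty(B_{10R}),\quad \widetilde\chi=1\mbox{ in }B_{9R}.
$$
Let $\K f=-\na(-\Delta)^{-1}f$, with homogeneous Dirichlet conditions on
$\pa\Omega$, and let $\K_0f=G*f$ with $G(x)=x/(4\pi|x|^3)$. Thus
$\diver\K f=\diver\K_0f=f$. If $\supp f\subset B_{9R}$, the field
$\cH f=\K f-\K_0f$ comes from the regular part of the Green function. It is
divergence-free, and
\begin{equation}\label{2.K}
  \|\cH f\|_{L^\infty(\Omega)}+\|\cH f\|_{C^j(\overline B_{14R})}\le C_j\|f\|_1,
  \qquad |\K f(x)|\le C\int\frac{|f(x')|}{|x-x'|^2}dx'.
\end{equation}

For $\eps>0$, we introduce $u=(u_+,u_-,u_\perp)\in\R\times\R\times\R^3$ and $E$ by
\begin{equation}\label{2.scale}
  u(x,t)=\frac{\eps}{\lambda^2}(n_+,n_-,\vec n_\perp)\Big(x,\frac{\eps t}{D_-}\Big),
  \qquad E(x,t)=-\eps\na V\Big(x,\frac{\eps t}{D_-}\Big).
\end{equation}
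From now on, $t$ is the rescaled time. The data $N^*$ and $\frac12n_D\sigma_0$
become $\eps u^*$ and $\eps u_D$, where $u^*$ and $u_D$ do not depend on $\eps$. We
set $\rho_u=u_++u_-$, $\m_E=(E\cdot\na)\m$, and
$$
  \theta=\sqrt{\frac{1-p}{1+p}}\in(0,1),\qquad
  \theta_+=\theta^2,\quad\theta_\perp=\theta,\quad\theta_-=1,
$$
so that $\theta_i=D_i/D_-$. We apply the $x$-dependent linear map
$N\mapsto(n_+,n_-,\vec n_\perp)$ to \eqref{1.N} and commute it with the
derivatives, as in \cite{Zam14}. Using $\m\cdot\m_E=0$, we find for
$i\in\{+,-,\perp\}$ that
\begin{equation}\label{2.u}
  \pa_tu_i+\theta_i\diver(u_iE)=A_i(E)u+\eps\mathcal D_iu,\qquad
  E=\K\rho_u+\eps E_D,
\end{equation}
where
\begin{align*}
  & A_\pm(E)u=\pm\theta\,\m_E\cdot u_\perp,\qquad
  A_\perp(E)u=-\theta(\m_E\cdot u_\perp)\m-\tfrac12(\theta^2u_+-u_-)\m_E, \\
  & \mathcal D_iu=\diver(\theta_i\na u_i+\mathcal B_iu)+\mathcal C_iu.
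\end{align*}
The coefficients $\mathcal B_i(x)$, $\mathcal C_i(x)$ and the field $E_D(x)$
generated by $g$ and $V_D$ are independent of $\eps$, bounded in $\Omega$, and
smooth in $B$. The precession and relaxation terms are contained in $\mathcal C_i$.

This section deals with the case $\eps=0$,
\begin{equation}\label{2.inv}
  \pa_tu_i+\theta_i\diver(u_iE)=A_i(E)u,\qquad E=\K\rho_u.
\end{equation}
For $u(0)\in C_c^\infty(B_{R/2};\R^5)$, there is a unique smooth local solution. It
can be continued, with support in $B_R$, as long as $\|u\|_\infty$ stays bounded
and $\int_0^t\|E\|_\infty dt'<R/2$. This follows as for the Euler equations
\cite[Chapter~3]{MaBe02} from the commutator estimate
\begin{equation}\label{2.comm}
  \big|\big(\na^j\diver(fb),\na^jf\big)_{L^2}\big|\le
  C\big(\|\na b\|_\infty\|f\|_{H^j}+\|f\|_\infty\|\na b\|_{H^j}\big)\|f\|_{H^j}
\end{equation}
and the inequality
$\|\na\K_0f\|_\infty\le C(1+\|f\|_2+\|f\|_\infty\log(2+\|f\|_{H^2}))$. When we
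speak of the flow of a field $E$, we mean the flow of $\widetilde\chi E$ in $\R^3$.

\begin{lemma}[Reference solution]\label{lem.ref}
There exists a nonnegative $f\in C_c^\infty(B_{R/2})$, equal to a constant $2c_0>0$
near the origin, such that the solution $(u^0,E^0)$ to \eqref{2.inv} with
$u^0(0)=(f,f,0)$ has the following properties at $(x,t)=(0,0)$: the vectors $E^0$
and $\pa_tE^0$ are linearly independent, and $\m_{E^0}\neq0$.
\end{lemma}

\begin{proof}
At $t=0$, we have $E^0=2\K f$ and $\pa_tE^0=-2(1+\theta^2)\K\diver(f\K f)$. We first
replace $\K$ by $\K_0$. Choose orthonormal vectors $p_1$, $p_2$ with
$p_1+2p_2\notin\ker\na\m(0)$, and let $f=f_1+f_2$, where $f_j$ is a radial bump of
mass $j$ and small radius centered at $p_j$. Then
$\K_0f(0)=-(p_1+2p_2)/(4\pi)$. The function $\diver(f_j\K_0f_j)$ is radial about
$p_j$ and has mass zero, so it generates no field at the origin. Hence, as the
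radii tend to zero,
$$
  \K_0\diver(f\K_0f)(0)\to2\big(\na G(p_1)-\na G(p_2)\big)G(p_1-p_2).
$$
Since $4\pi\na G(p_j)=\mathbb I-3p_j\otimes p_j$, the limit is a nonzero multiple of
$p_1+p_2$. Thus both properties hold for small radii. They persist if we add a
small bump that is constant near the origin. Finally, we replace $f$ by
$f(\cdot/\varsigma)$ with small $\varsigma>0$. Both vectors are multiplied by
$\varsigma$, while the contributions of $\cH$ are $O(\varsigma^3)$.
\end{proof}

Let $\Phi_i(t,\cdot)$ be the flow of $\theta_iE^0$, and set
$$
  \Psi_{ij}(t,y)=\Phi_j(t,\cdot)^{-1}\big(\Phi_i(t,y)\big),\qquad
  X^0(t)=\Phi_-(t,0),\qquad \Gamma(t)=\Psi_{-\perp}(t,0).
$$
Thus $\Gamma(t)$ is the starting point of the $\perp$-characteristic that meets
$X^0$ at time $t$.

\begin{lemma}[Only one resonance]\label{lem.res}
If $T_0>0$ is sufficiently small, then $\Gamma:[0,T_0]\to\R^3$ is an embedded
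curve, and the set
$$
  \big\{t\in[0,T_0]:\ \Psi_{ij}(t,y)\in\Gamma([0,T_0])\big\}
$$
is finite whenever $i\neq j$, $y\in\R^3$, and $(i,j,y)\neq(-,\perp,0)$.
\end{lemma}

\begin{proof}
The set is empty unless $|y|\le CT_0$. We have
$$
  \pa_t\Psi_{ij}=(\theta_i-\theta_j)H_j(t,\Psi_{ij}),\qquad
  H_j(t,y)=\big(\na\Phi_j(t,y)\big)^{-1}E^0(\Phi_j(t,y),t),
$$
and a differentiation shows that $H_j=E^0$ and $\pa_tH_j=\pa_tE^0$ at $t=0$. These
relations are invariant under time-independent changes of coordinates. By Lemma
\ref{lem.ref} and the flow-box theorem, there are coordinates near the origin in
which $E^0(\cdot,0)$ is the constant vector $e_1$ and $\pa_tE^0(0,0)=e_2$. Then
$\pa_t\Psi_{ij}=(\theta_i-\theta_j)e_1$ and
$\pa_t^2\Psi_{ij}=(\theta_i-\theta_j)e_2$ at $(0,0)$. For small $T_0$, the first
coordinate of $\Psi_{ij}(\cdot,y)$ is therefore strictly monotone, and the second
coordinate is a function of the first one with second derivative close to
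$1/(\theta_i-\theta_j)$.

We have $\theta_i-\theta_j=1-\theta$ only for $(i,j)=(-,\perp)$, because the other
positive differences are $1-\theta^2$ and $\theta(1-\theta)$. For all other pairs,
the difference of the functions describing $\Psi_{ij}(\cdot,y)$ and $\Gamma$ is
strictly convex or strictly concave, so it has at most two zeros.

Let $(i,j)=(-,\perp)$, and suppose that there are infinitely many intersections.
At an accumulation point $y'=\Psi_{-\perp}(t,y)=\Gamma(t')$, the two functions have
the same slope. This means that the quotient of the second and the first component
of $H_\perp(\cdot,y')$ takes the same value at $t$ and $t'$. The time derivative of
this quotient is close to one. Hence $t=t'$, and $y=0$ follows since
$\Psi_{-\perp}(t,\cdot)$ is injective.
\end{proof}

The next lemma is the core of the paper. Condition \eqref{2.ric} says that the
solution to $w'=w^2-kw$ with $w(0)=c_0$ blows up before time $T$.

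\begin{lemma}[Background solution]\label{lem.back}
There exist $T\in(0,1)$ and a smooth solution $(\bar u,\bar E)$ to \eqref{2.inv} on
$[0,T]$, with $\bar u(0)\in C_c^\infty(B_{R/2})$ and
$\int_0^T\|\bar E\|_\infty dt\le R/4$, that has the following properties. The datum
$\bar u(0)$ corresponds via \eqref{1.dec} to a positive semidefinite matrix, and it
equals $(2c_0,2c_0,0)$ near the origin. If $X'=\bar E(X,t)$, $X(0)=0$, and
$k(t)=(\bar u_++2\bar u_-)(X(t),t)$, then $\bar E(X(t),t)\neq0$ on $[0,T]$ and
\begin{equation}\label{2.ric}
  c_0\int_0^T\exp\Big(-\int_0^tk(t')dt'\Big)dt>1.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $C$ and $C_1$ depend only on the data of the problem and on $u^0$.

{\em Step 1: The filament.}
Near the origin, $\xi=\m_{E^0(0)}/|\m_{E^0(0)}|$ is a smooth unit vector field
orthogonal to $\m$. Let $Z(t,y)$ solve
\begin{equation}\label{2.Z}
  Z'=-\theta\rho_{u^0}Z-\theta(\m_{E^0}\cdot Z)\m,\qquad Z(0,y)=\xi(y),
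\end{equation}
with the coefficients evaluated along $\Phi_\perp(t,y)$, and set
$$
  F(t)=\theta\,\m_{E^0}(X^0(t),t)\cdot Z(t,\Gamma(t)),\qquad
  k^0(t)=(u^0_++2u^0_-)(X^0(t),t).
$$
Since $F(0)>0$, we can decrease $T_0<1$ so that $F>0$ on $[0,T_0]$,
$\Gamma([0,T_0])\subset B_{R/4}$, and $\int_0^{T_0}\|E^0\|_\infty dt\le R/8$. In
particular, $E^0(X^0(t),t)\neq0$.

For $\Sigma\ge1$ and small $\ell>0$, let $a=\Sigma/\ell$, and let $q\ge0$ solve
\begin{equation}\label{2.q}
  q'=q^2-k^0q+aF\,1_{[\ell,2\ell]},\qquad q(0)=0.
\end{equation}
If $\Sigma$ is fixed and $\ell\to0$, then $q\le C\Sigma$ on $[0,2\ell]$ and
$q(2\ell)\to\Sigma F(0)$. We fix $\Sigma$ so large that, for all small $\ell$, the
function $q$ blows up at a time $T_q\in(2\ell,T_0)$. Then we fix a small $\ell$;
one more smallness condition, depending only on $\Sigma$ and $C$, appears in
Step~5. From $(1/q)'=-1+k^0/q$ for $t>2\ell$, we obtain $(T_q-t)q(t)\to1$ as
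$t\to T_q$. So we can fix $T\in(2\ell,T_q)$ with
\begin{equation}\label{2.ric0}
  c_0\int_0^T\exp\Big(\int_0^t(2q-k^0)dt'\Big)dt>1.
\end{equation}

Let $\Gamma_\ell=\Gamma([\ell,2\ell])$; note that $0\notin\Gamma_\ell$. For small
$r>0$, choose a smooth $\zeta_r$ with values in $[0,1]$ that equals one within
distance $r$ of $\Gamma_\ell$ and vanishes beyond distance $2r$. Let $(u^r,E^r)$
solve \eqref{2.inv} with
$$
  u^r(0)=u^0(0)+a\zeta_r\,(1,1,\xi).
$$
The added term corresponds to the positive semidefinite matrix
$a\zeta_r(\sigma_0+\xi\cdot\vec\sigma)$. We show that $\bar u=u^r$ has the required
properties for small $r$. We denote the flow of $\theta_iE^r$ by $\Phi_i^r$.

{\em Step 2: Estimate of the field.}
The differences $v=u^r-u^0$ and $e=E^r-E^0=\K\rho_v$ satisfy
\begin{equation}\label{2.v}
  \pa_tv_i+\theta_i\diver(v_iE^r)=f_i:=A_i(E^r)v+A_i(e)u^0
  -\theta_i\big(u_i^0\rho_v+e\cdot\na u_i^0\big).
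\end{equation}
Let $M>a$, to be chosen in Step 4, and let $[0,t_r]$ be the largest subinterval of
$[0,T]$ on which $u^r$ exists and $\|v\|_\infty:=\max_i\|v_i\|_\infty\le M$. As
long as $\|e\|_\infty\le\min\{1,R/8\}$, we have
\begin{equation}\label{2.abs}
  \pa_t|v_i|+\theta_i\diver(|v_i|E^r)\le|f_i|\le C\big(|v|+|e|1_{B_R}\big).
\end{equation}
With \eqref{2.K}, this gives $\|v\|_1\le Car^2$ and
$\|e\|_\infty\le C\|v\|_1^{1/3}M^{2/3}$. For small $r$, these bounds therefore hold
on all of $[0,t_r]$, and either $t_r=T$ or $\|v(t_r)\|_\infty=M$. Moreover, $e\to0$
and $\Phi_i^r\to\Phi_i$ uniformly as $r\to0$.

We need a sharper bound for $e$. Define
$$
  d(t)=r+2\int_0^t\|e\|_\infty dt',\qquad
  Q_i(x,t)=\frac1r\int\frac{|v_i(x',t)|}{(|x-x'|+d(t))^2}dx'.
$$
If $x$ and $x'$ both move with the flow $\Phi_i^r$, then
$(|x-x'|+d)'\ge-C|x-x'|$, because $E^0$ is Lipschitz continuous. Furthermore,
$$
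  \int_{B_R}\frac{dx'}{|x'-x''|^2(|x-x'|+d)^2}\le\frac{C}{(|x-x''|+d)^2},
$$
as is seen by splitting the integral at $|x'-x''|=\frac12(|x-x''|+d)$. Hence
\eqref{2.abs} and \eqref{2.K} imply that
\begin{equation}\label{2.Q}
  \frac{d}{dt}Q_i(\Phi_i^r(t,y),t)\le C\sum_jQ_j(\Phi_i^r(t,y),t).
\end{equation}
A ball of radius $\varsigma\ge r$ meets $\supp\zeta_r$ in a set of volume at most
$Cr^2\varsigma$. Therefore $Q_i(\cdot,0)\le Ca$, and \eqref{2.Q} yields $Q_i\le Ca$
on $[0,t_r]$. Also, $Q_i(\cdot,0)\to0$ locally uniformly outside $\Gamma_\ell$.
Splitting the integral in \eqref{2.K} at $|x-x'|=d$, we obtain
\begin{equation}\label{2.e}
  |e(x,t)|\le Cd(t)\sup_{|x'-x|\le d(t)}|\rho_v(x',t)|+Cr(Q_++Q_-)(x,t).
\end{equation}
Consequently,
\begin{equation}\label{2.d}
  d(t)\le r\exp\Big(C\int_0^t(a+\|v\|_\infty)dt'\Big).
\end{equation}

{\em Step 3: Convergence away from the filaments.}
Take any sequence $r\to0$ along which $t_r\to t_*$. For $t<t_*$, consider the
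half-relaxed limits (in the spirit of \cite{BaPe88})
$$
  U_i(x,t)=\limsup_{r\to0,\ x'\to x}\big(|v_i|+Q_i\big)(x',t).
$$
We integrate \eqref{2.v} and \eqref{2.Q} along characteristics whose end points
realize the upper limit. All functions are bounded, so Fatou's lemma gives
$$
  U_i(\Phi_i(t,y),t)\le U_i(y,0)+CM\int_0^t\sum_jU_j(\Phi_i(t',y),t')dt'.
$$
Set $S_+=S_\perp=\Gamma_\ell$ and $S_-=\Gamma_\ell\cup\{0\}$. If $y\notin S_i$, then
$U_i(y,0)=0$, and by Lemma \ref{lem.res}, $\Phi_i(t',y)\notin\Phi_j(t',S_j)$ for
all $j$ and all but finitely many $t'$. Thus the supremum $U(t)$ of
$U_i(\Phi_i(t',y),t')$ over $i$, $y\notin S_i$, and $t'\le t$ satisfies
$U(t)\le3CM\int_0^tU\,dt'$, and it vanishes. Using Lemma \ref{lem.res} again, we
conclude that
\begin{equation}\label{2.zero}
  U_j(\Phi_i(t,y),t)=0\ \mbox{ for a.e. }t<t_*,\quad\mbox{if }i\neq j
  \mbox{ and }(i,j,y)\neq(-,\perp,0).
\end{equation}

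{\em Step 4: Limit equations along the characteristics.}
Let $y_r\to y$. The functions $t\mapsto v_i(\Phi_i^r(t,y_r),t)$, extended by
constants beyond $t_r$, are uniformly Lipschitz continuous. So a subsequence
converges uniformly to some $z$. By \eqref{2.zero} and dominated convergence, we
can pass to the limit in $v_i'=-\theta_i\rho_{u^r}v_i+f_i$ on $[0,t_*]$. There are
three cases.

If $i=\perp$, then $z$ solves the linear equation in \eqref{2.Z}. Therefore,
\begin{equation}\label{2.perp}
  v_\perp(\Phi_\perp^r(t,y_r),t)=a\zeta_r(y_r)Z(t,y)+o(1),
\end{equation}
where the first term is read as zero if $y\notin\Gamma_\ell$.

If $i=\pm$ and $(i,y)\neq(-,0)$, then $z'=-\theta_i(z+\rho_{u^0}+u_i^0)z$ with
$0\le z(0)\le a$. Hence $0\le z\le Ca$.

If $(i,y)=(-,0)$, the point $\Phi_-^r(t,y_r)$ lies on a $\perp$-characteristic whose
starting point $y_r'(t)$ tends to $\Gamma(t)$. By \eqref{2.perp}, the source
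$\theta\m_{E^r}\cdot v_\perp$ equals $a\zeta_r(y_r'(t))F(t)+o(1)$ there. Thus
$\tilde q=-z$ solves
\begin{equation}\label{2.qt}
  \tilde q'=\tilde q^2-k^0\tilde q+aF\tilde\zeta,\qquad\tilde q(0)=0,
\end{equation}
where $\tilde\zeta$ is a weak* limit of $\zeta_r(y_r'(\cdot))$. As
$0\le\tilde\zeta\le1_{[\ell,2\ell]}$, a comparison with \eqref{2.q} gives
$0\le\tilde q\le q$.

The three cases show that, for all $t'\le T$,
\begin{equation}\label{2.sup}
  \limsup_{r\to0}\ \sup_{t\le\min\{t',t_r\}}\|v(t)\|_\infty
  \le C_1a+\max_{[0,t']}q,
\end{equation}
where $C_1\ge1$ does not depend on $M$. We choose $M=C_1a+\max_{[0,T]}q+1$. Then
$\|v(t_r)\|_\infty=M$ is impossible for small $r$, so $t_r=T$.

{\em Step 5: The resonant characteristic stays in the filament.}
We now take $y_r=0$, write $X^r(t)=\Phi_-^r(t,0)$, and prove that
$\tilde\zeta=1_{[\ell,2\ell]}$. Let $t\le2\ell$. By \eqref{2.sup}, we have
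$\|v(t)\|_\infty\le Ca$ for small $r$. Since $a\ell=\Sigma$, \eqref{2.d} gives
$d(t)\le e^{C\Sigma}r$. Then \eqref{2.e} shows that $e/r$ is bounded uniformly in
$r$ and that
$$
  \limsup_{r\to0}r^{-1}|e(x_r,t)|\le Ce^{C\Sigma}(U_++U_-)(x,t)
  \quad\mbox{if }x_r\to x.
$$
By the lemmas of Gronwall and Fatou, it follows for any $\hat y_r\to\hat y$ that
\begin{equation}\label{2.disp}
  \limsup_{r\to0}\frac{|\Phi_i^r(t,\hat y_r)-\Phi_i(t,\hat y_r)|}{r}
  \le Ce^{C\Sigma}\int_0^t(U_++U_-)(\Phi_i(t',\hat y),t')dt'.
\end{equation}
For $i=\perp$, the right-hand side vanishes by \eqref{2.zero}. For
$(i,\hat y)=(-,0)$, we have $U_+=0$ for a.e.\ $t'$. Step 4, \eqref{2.Q}, and the
bound $Q_j\le Ca$ give $U_-(X^0(t'),t')\le q(t')+Cat'\le C\Sigma$. So the
right-hand side of \eqref{2.disp} is at most $C\Sigma e^{C\Sigma}\ell$ in this
case. Since $X^r(t)=\Phi_\perp^r(t,y_r'(t))$,
$X^0(t)=\Phi_\perp(t,\Gamma(t))$, and $\Phi_\perp(t,\cdot)^{-1}$ is Lipschitz
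continuous, we arrive at
$$
  \limsup_{r\to0}r^{-1}|y_r'(t)-\Gamma(t)|\le C\Sigma e^{C\Sigma}\ell\le\tfrac12.
$$
The last inequality is the remaining smallness condition on $\ell$. Thus
$\zeta_r(y_r'(t))\to1$ for every $t\in[\ell,2\ell]$, and $\tilde q=q$ in
\eqref{2.qt}.

We have shown that $(u_+^r+2u_-^r)(X^r(t),t)\to k^0(t)-2q(t)$ boundedly for a.e.\
$t\in[0,T]$. Hence \eqref{2.ric} follows from \eqref{2.ric0} for small $r$. The
statements on $\bar E$ follow from the uniform convergence $e\to0$.
\end{proof}

\section{Uniform estimates}\label{sec.unif}

The background solution of Lemma \ref{lem.back} is fixed from now on. We first
study the profile and the linearization about it. Then we write \eqref{2.u} in
variables adapted to the collapse.

\begin{lemma}[Self-similar profile]\label{lem.prof}
The function $W$ in \eqref{1.W} is smooth and solves
\begin{equation}\label{3.W}
  W+\tfrac38y\cdot\na W-\diver(W\K_0W)=0\quad\mbox{in }\R^3.
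\end{equation}
It satisfies $|\na^jW(y)|\le C_j(1+|y|)^{-8/3-j}$ for $j\ge0$, and the symmetric
matrix $\na\K_0W$ has eigenvalues at most $1/3$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $\overline W$ is a smooth function of $|y|^{24}$,
and
$$
  y\cdot\na\overline W=-\frac{24\,\overline W(1-\overline W)}{9-8\overline W}\le0.
$$
This identity and $\overline W\le|y|^{-8/3}$ imply the decay estimates. It also
gives
$$
  \overline W+\tfrac13y\cdot\na\overline W=W,\qquad
  \overline W+\tfrac38y\cdot\na\overline W=\overline WW.
$$
The first relation and Newton's theorem show that $\K_0W=\frac13\overline Wy$. The
eigenvalues of its gradient are $\frac13\overline W$ and
$\frac13(\overline W+y\cdot\na\overline W)$. Multiplying the second relation by
$y/3$ and taking the divergence yields \eqref{3.W}.
\end{proof}

Let $\ee=(0,1,0)\in\R\times\R\times\R^3$ be the spin-down direction, with components
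$\ee_i$. For $\phi=(\phi_+,\phi_-,\phi_\perp)$, we define
$$
  (\mathbf L\phi)_i=-\phi_i-\tfrac38y\cdot\na\phi_i+\theta_i\diver(\phi_i\K_0W)
  +\ee_i\diver(W\K_0\rho_\phi),
$$
and for scalar $\varphi$, we set $\cL\varphi=(\mathbf L(\varphi\ee))_-$.

\begin{lemma}[Linearized operator]\label{lem.lin}
There exist an integer $m\ge4$ and $R_0$, $C>0$ such that, for all
$\phi\in H^{m+1}(\R^3)$ with $y\cdot\na\phi\in H^m(\R^3)$,
\begin{equation}\label{3.diss}
\begin{aligned}
  (\mathbf L\phi,\phi)_{L^2}&\le-\tfrac14\|\phi\|_2^2+C\|\phi\|_{L^2(B_{R_0})}^2,\\
  (\na^m\mathbf L\phi,\na^m\phi)_{L^2}&\le-\|\na^m\phi\|_2^2+C\|\phi\|_2^2.
\end{aligned}
\end{equation}
The operator $\cL$ generates a strongly continuous group on $H^m(\R^3)$. There are
$0<\kappa<\min\{\frac1{16},\frac{1-\theta}2\}$ and a bounded projection $\Pi$ of
finite rank, commuting with the group, such that in the operator norm
\begin{equation}\label{3.dich}
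  \big\|e^{s(\cL+\kappa)}(I-\Pi)\big\|+\big\|e^{-s(\cL+\kappa)}\Pi\big\|\to0
  \quad\mbox{as }s\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
With $Y_i=\frac38y-\theta_i\K_0W$, we have
\begin{equation}\label{3.L}
  (\mathbf L\phi)_i=-Y_i\cdot\na\phi_i-(1-\theta_iW)\phi_i
  +\ee_i\big(W\rho_\phi+\na W\cdot\K_0\rho_\phi\big).
\end{equation}
By Lemma \ref{lem.prof}, $\diver Y_i\le\frac98$ and
$\na Y_i\ge\frac1{24}\mathbb I$. An integration by parts and
$\|\K_0f\|_6\le C\|f\|_2$ give
$$
  (\mathbf L\phi,\phi)_{L^2}\le-\frac7{16}\|\phi\|_2^2+C\int W|\phi|^2dy
  +C\big\||\phi||\na W|\big\|_{6/5}\|\phi\|_2.
$$
The first inequality in \eqref{3.diss} follows, since $W$ decays and
$\na W\in L^3$. Next, we apply $\na^m$ to \eqref{3.L}. The $m$ terms in which
exactly one derivative falls on $Y_i$ contribute at most
$-\frac m{24}\|\na^m\phi\|_2^2$. Also,
$\|\na W\cdot\K_0\rho_\phi\|_{H^m}\le C_m\|\phi\|_{H^{m-1}}$. Hence
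$$
  (\na^m\mathbf L\phi,\na^m\phi)_{L^2}\le\Big(C_0-\frac m{24}\Big)\|\na^m\phi\|_2^2
  +C_m\|\phi\|_{H^{m-1}}\|\na^m\phi\|_2,
$$
where $C_0$ does not depend on $m$. We choose $m\ge24(C_0+2)$ and interpolate.

The operator $\cL$ is a bounded perturbation of the transport operator
$-Y_-\cdot\na$, so it generates a group on every $H^j$. Applying \eqref{3.diss} to
orbits in its domain in $H^{m+1}$ and using density, we find that
$$
  \|e^{s\cL}\varphi\|_{H^m}^2\le Ce^{-s/2}\|\varphi\|_{H^m}^2
  +C\int_0^s\|e^{s'\cL}\varphi\|_{L^2(B_{R_0})}^2ds',\qquad s\ge0.
$$
By Rellich's theorem, the integral tends to zero along weakly null sequences in
$H^m$. Thus the essential norm of $e^{s\cL}$ is at most $Ce^{-s/4}$. In any closed
half-plane to the right of the essential growth bound, the spectrum of a generator
consists of finitely many eigenvalues of finite algebraic multiplicity, and the
growth bound on the complementary spectral subspace lies to the left of that
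half-plane \cite[Corollary IV.2.11, Theorem V.3.1]{EnNa00}. We choose $\kappa$ such
that no eigenvalue has real part $-\kappa$, and we let $\Pi$ be the (real) spectral
projection of the eigenvalues with real part larger than $-\kappa$.
\end{proof}

Let $\delta\in(0,1)$ and $\eps=\delta^4$. Let $u$ be a solution to \eqref{2.u} that
arises from a weak solution to \eqref{1.N}--\eqref{1.bic}, with an initial datum
that is bounded, smooth in $B$, and equal to $\eps u^*$ outside $B_R$. Given
$t_1\in(0,T)$, we distinguish two phases:
$$
\begin{array}{llll}
  \mbox{first phase, }0\le t\le t_1: & \alpha=1, & s=t, & \iota=0;\\[1mm]
  \mbox{second phase, }t_1\le t<T: & \alpha=T-t, & s=-\log\alpha, & \iota=1.
\end{array}
$$
In each phase, we set $L=\delta\alpha^{3/8}$ and define $v$ and $\omega$ on $\R^3$
by
\begin{equation}\label{3.omega}
  v=\chi u-\bar u,\qquad v(x,t)=-\frac1\alpha\,\omega(y,s),\qquad
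  y=\frac{x-X(t)}{L}.
\end{equation}
For functions supported in $B_{9R}$, we also define
\begin{equation}\label{3.M}
  \cM_iv=A_i(\bar E)v-\theta_i\rho_{\bar u}v_i+A_i(\K\rho_v)\bar u
  -\theta_i\big(\bar u_i\rho_v+\K\rho_v\cdot\na\bar u_i\big).
\end{equation}
This linear operator is bounded in every $H^j$ norm. We use the same symbol when it
acts on functions of $y$. Since $L\le1$, it is then bounded in $H^m$ uniformly in
$\delta$ and $t$.

\begin{lemma}[Rescaled equation]\label{lem.resc}
Let $K>0$, and assume that on some interval $[0,t_*]\subset[0,T)$,
\begin{equation}\label{3.boot}
  \|\omega\|_{H^m}\le K\ \mbox{ in the first phase},\qquad
  \|\omega-W\ee\|_{H^m}\le\alpha^\kappa\ \mbox{ in the second phase}.
\end{equation}
If $\delta\le\delta_0(K)$, then on this interval $\|(1-\chi)u\|_2\le1$ and
\begin{equation}\label{3.eq}
\begin{aligned}
  \pa_s\omega_i+\iota\big(\omega_i+\tfrac38y\cdot\na\omega_i\big)
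  &+b_i\cdot\na\omega_i-\theta_i\diver(\omega_i\K_0\rho_\omega)\\
  &=\alpha\cM_i\omega+\nu\diver(\theta_i\na\omega_i+L\mathcal B_i\omega)+r_i,
\end{aligned}
\end{equation}
where $\nu=\delta^2\alpha^{1/4}\le L^{1/2}$ and
\begin{equation}\label{3.b}
\begin{aligned}
  & b_i=\frac\alpha L\big(\theta_i\bar E(X+Ly,t)-\bar E(X,t)\big)+h_i,\\
  & \|h_i\|_{W^{m,\infty}}+\|r_i\|_{H^m}\le CL^{1/2}(1+\|\omega\|_{H^m})^2.
\end{aligned}
\end{equation}
Here $\bar E$ and $\mathcal B_i$ are extended to $\R^3$ by means of
$\widetilde\chi$, and $C$ does not depend on $K$, $t_1$, $t_*$, and $\delta$.
\end{lemma}

\begin{proof}
By \eqref{2.K} and scaling,
$$
  \|\K\rho_v\|_\infty\le C\delta\alpha^{-5/8}\|\omega\|_{H^m},\qquad
  \|v\|_2=\alpha^{-1}L^{3/2}\|\omega\|_2=\delta^{3/2}\alpha^{-7/16}\|\omega\|_2.
$$
For $|x|\ge R$, we have $|y|\ge R/(2L)$ and hence $W(y)\le C\alpha$. So
$|v|\le C\alpha^{\kappa-1}$ outside $B_R$ in the second phase, while $|v|\le CK$ in
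the first phase. The powers $\alpha^{-5/8}$, $\alpha^{-7/8}$, and
$\alpha^{\kappa-1}$ are integrable in $t$. Therefore, Lemma \ref{lem.outer} in the
appendix applies for small $\delta$, with a constant depending only on $K$. It
gives the bound for $(1-\chi)u$. We write
$$
  E=\bar E+\K\rho_v+\eps E_2,\qquad \eps E_2=\K((1-\chi)\rho_u)+\eps E_D.
$$
Lemma \ref{lem.outer} and interior elliptic estimates show that $E_2$ is bounded by
$C(K)$ in $C^{m+1}(\overline B_{10R})$. On $\supp\na\chi$, the $C^{m+1}$ norms of
$u$ and $E$ are at most $C(K)\eps$ and $C(K)(1+\|v\|_2)$, respectively.

Let $h=\widetilde\chi(\cH\rho_v+\eps E_2)$. We multiply \eqref{2.u} by $\chi$ and
subtract the equation for $\bar u$:
\begin{align*}
  \pa_tv_i+\theta_i(\bar E+h)\cdot\na v_i&+\theta_i\diver(v_i\K_0\rho_v)
  =\cM_iv+\eps\diver(\theta_i\na v_i+\mathcal B_iv)\\
  &+A_i(\K_0\rho_v+h)v+\eps(\mathcal C_iv-\theta_iv_i\diver E_2)+f_i,
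\end{align*}
where
$$
  f_i=\theta_iu_iE\cdot\na\chi+\eps\big(\chi\mathcal D_iu-\mathcal D_i(\chi u)
  +\mathcal D_i\bar u+A_i(E_2)\bar u-\theta_i\diver(\bar u_iE_2)\big).
$$
Since $C(K)\eps\le\delta^3$ for small $\delta$, and $\delta^3\alpha\le L^{3/2}$, we
have, with derivatives taken in $x$,
$$
  \|f\|_{C^m}\le\delta^3(1+\|v\|_2),\qquad
  \alpha\|h\|_{C^m}\le CL^{3/2}(1+\|\omega\|_2).
$$
Multiplying the equation by $-\alpha^2$ and changing variables gives \eqref{3.eq}.
Here $h_i=\theta_i\alpha h/L$, and $r_i$ is $-\alpha^2$ times the sum of the last
three terms. The bound for $h_i$ is immediate. For $r_i$, we use
\begin{equation}\label{3.K0}
  \|\K_0\phi\|_\infty+\|\na\K_0\phi\|_{H^m}\le C\|\phi\|_{H^m}.
\end{equation}
The first two terms of $r_i$ are bounded in $H^m$ by $CL(1+\|\omega\|_{H^m})^2$. As
$f$ is supported in $B_{9R}$, the third one is bounded by
$C\alpha^2L^{-3/2}\|f\|_{C^m}\le C(\delta^{3/2}\alpha^{23/16}
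+\delta^3\alpha\|\omega\|_2)\le CL(1+\|\omega\|_2)$.
\end{proof}

The fields $b_i$ may be large, but only their derivatives enter the energy
estimates. The diffusion term causes no loss of derivatives either. Indeed, for
$0\le j\le m$, integration by parts and Young's inequality yield
\begin{equation}\label{3.en}
\begin{aligned}
  &\big|(\na^j(b_i\cdot\na\phi_i),\na^j\phi_i)_{L^2}\big|
  \le C\|\na b_i\|_{W^{m-1,\infty}}\|\phi\|_{H^m}^2,\\
  &\sum_i\big(\na^j\diver(\theta_i\na\phi_i+L\mathcal B_i\phi),\na^j\phi_i\big)_{L^2}
  \le C\|\phi\|_{H^m}^2,
\end{aligned}
\end{equation}
and $\|\na b_i\|_{W^{m-1,\infty}}\le C\alpha+\|h_i\|_{W^{m,\infty}}$.

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

By density, there is a subspace $\cU\subset C_c^\infty(\R^3)$ that $\Pi$ maps
isomorphically onto its range. We equip $\cU$ with the $H^m$ norm. The parameters
are chosen in the following order: first a large $s_1$, which determines
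$\alpha_1=e^{-s_1}$ and $t_1=T-\alpha_1$; then a small $\delta$; and finally
$\varphi\in\cU$ with $\|\varphi\|\le2$.

{\em Step 1: The initial data.}
Choose $\chi_1\in C_c^\infty(\R^3;[0,1])$, equal to one on the supports of the
elements of $\cU$, such that $\|(1-\chi_1)W\|_{H^m}\le\alpha_1^{2\kappa}$. For
$\|\varphi\|\le2$, we solve, backward in time, the problem
\begin{equation}\label{4.w}
\begin{aligned}
  &\pa_tw+\big((y\cdot\na)\bar E(X(t),t)\big)\cdot\na w-\diver(w\K_0w)=-k(t)w,
  \quad y\in\R^3,\ t<t_1,\\
  &w(y,t_1)=\alpha_1^{-1}(\chi_1W+\alpha_1^\kappa\varphi)(\alpha_1^{-3/8}y).
\end{aligned}
\end{equation}
For large $s_1$, the final datum is nonnegative, since $W>0$. Along the
characteristics, we have $w'=w^2-kw$. Backward in time, $w$ therefore stays
nonnegative and bounded, and its integral obeys a linear equation. By
\eqref{2.comm} and the logarithmic inequality following it, $w$ is smooth and
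compactly supported on all of $[0,t_1]$. Its support and its norms are bounded
uniformly in $\varphi$, and it depends continuously on $\varphi$.

A solution to $w'=w^2-kw$ with $w(0)\ge0$ is finite on $[0,t_1]$ only if
$$
  w(0)\int_0^{t_1}\exp\Big(-\int_0^tk\,dt'\Big)dt<1.
$$
For large $s_1$, inequality \eqref{2.ric} holds with $t_1$ in place of $T$. Hence
$0\le w(\cdot,0)<c_0$. We take the initial datum
\begin{equation}\label{4.data}
  u(x,0)=\eps u^*(x)+\bar u(x,0)-w(x/\delta,0)\,\ee,\qquad\eps=\delta^4.
\end{equation}
For small $\delta$, the last term is supported in the set where
$\bar u(0)=(2c_0,2c_0,0)$. So \eqref{4.data} corresponds to $N^0=N^*+N^1$ with a
positive semidefinite $N^1\in C_c^\infty(B)$.

{\em Step 2: The first phase.}
Let $s_1$ be fixed. We claim that $u$ exists on $[0,t_1]$ for small $\delta$ and
that
\begin{equation}\label{4.conv}
  \sup_{\|\varphi\|\le2}\ \sup_{0\le t\le t_1}\|\omega(t)-w(t)\ee\|_{H^m}\to0
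  \quad\mbox{as }\delta\to0.
\end{equation}
In this step, constants may depend on $s_1$. Let
$K=1+\sup_{\varphi,t}\|w\|_{H^m}$. We argue on the maximal interval on which $u$
exists and $\|\omega\|_{H^m}\le K$, so that Lemma \ref{lem.resc} applies.

The field generated by the charge $w((x-X)/\delta)$ is
$\delta(\K_0w)(y)+O(\delta^3)$, and $\K_0w\in H^m$. Moreover, the support of
$\bar u$ has volume $O(\delta^{-3})$ in the variable $y$. Thus \eqref{3.M} gives
$$
  \cM_i(w\ee)=\beta_i(t)w+O(\delta)\ \mbox{ in }H^m,\qquad
  \beta_i=\big(A_i(\bar E)\ee-\theta_i\rho_{\bar u}\ee_i-\theta_i\bar u_i\big)(X(t),t).
$$
Since $\beta_-=-k$, equation \eqref{4.w} is the leading part of the spin-down
component of \eqref{3.eq}. The other components have sources of order one, but they
move with the large velocities $c_i/\delta$, where
$c_i(t)=(\theta_i-1)\bar E(X(t),t)\neq0$. As in non-resonant geometric optics
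\cite{JMR93}, the sources can be removed by a corrector. For $\eta\in(0,1)$, let
$\Xi_-=0$ and
$$
  \Xi_i(y,t)=\beta_i(t)\int_0^{1/\eta}(1-\eta\varsigma)\,
  w(y-\varsigma c_i(t),t)\,d\varsigma,\qquad i\in\{+,\perp\}.
$$
These functions are smooth and compactly supported, and
$$
  c_i\cdot\na\Xi_i=\beta_iw-\beta_i\,\eta\int_0^{1/\eta}w(y-\varsigma c_i,t)\,d\varsigma.
$$
The last term and its derivatives are $O(\eta)$ and are supported in a set of
volume $O(1/\eta)$. So its $H^m$ norm is $O(\eta^{1/2})$. It follows that
$\omega^a=w\ee+\delta\,\Xi$ satisfies \eqref{3.eq}, with the same $b_i$ and $r_i$,
up to an error of $H^m$ norm at most $C\eta^{1/2}+C_\eta\delta^{1/2}$. Furthermore,
$\|\omega^a\|_{H^{m+1}}\le C$ if $\delta$ is small depending on $\eta$.

In the equation for $\phi=\omega-\omega^a$, the quadratic terms take the form
$\diver(\phi_i\K_0\rho_\omega)+\diver(\omega_i^a\K_0\rho_\phi)$. By \eqref{2.comm},
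\eqref{3.K0}, \eqref{3.en}, and the boundedness of $\cM$,
$$
  \frac d{dt}\|\phi\|_{H^m}^2\le C\|\phi\|_{H^m}^2+C\eta+C_\eta\delta,\qquad
  \|\phi(0)\|_{H^m}\le C\delta^{5/2}+C_\eta\delta,
$$
with $C$ independent of $\eta$ and $\delta$. We apply Gronwall's lemma and choose
first $\eta$ and then $\delta$ small. This shows that $\|\omega\|_{H^m}$ does not
reach $K$. As $\|u\|_{L^2(\Omega)}$ stays bounded, Lemma \ref{lem.local} shows that
$u$ exists on $[0,t_1]$, and \eqref{4.conv} follows.

In the second phase, we set $\psi=e^{\kappa s}(\omega-W\ee)$. By \eqref{4.conv} and
the choice of $w(t_1)$, we can fix $\delta=\delta(s_1)\le\delta_0(K)$ such that
\begin{equation}\label{4.init}
  \|\psi(s_1)-\varphi\ee\|_{H^m}\le2e^{-\kappa s_1}\quad\mbox{for all }\|\varphi\|\le2.
\end{equation}

{\em Step 3: An a priori estimate in the second phase.}
We claim that for all sufficiently large $s_1$, all $\|\varphi\|\le2$, and all
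$S\ge s_1$ such that the solution exists up to $s=S$,
\begin{equation}\label{4.claim}
  \max_{[s_1,S]}\|\psi\|_{H^m}\le1\ \mbox{ and }\ \Pi\psi_-(S)=0
  \quad\mbox{imply}\quad\max_{[s_1,S]}\|\psi\|_{H^m}\le\tfrac12.
\end{equation}
From now on, constants do not depend on $s_1$, $\varphi$, and $S$. Under the
hypothesis of \eqref{4.claim}, Lemma \ref{lem.resc} applies. We have
$\alpha+L^{1/2}\le2e^{-3s/16}\le2e^{-2\kappa s}$. Since $\theta_-=1$, \eqref{3.b}
shows that
\begin{equation}\label{4.b}
  \|\na b_i\|_{W^{m-1,\infty}}\le Ce^{-2\kappa s},\qquad
  |b_-(y,s)|\le Ce^{-2\kappa s}(1+|y|).
\end{equation}
In view of the decay of $W$, the terms $b_-\cdot\na W$, $\alpha\cM\omega$, $r$, and
the diffusion term applied to $W\ee$ are all $O(e^{-2\kappa s})$ in $H^m$.
Subtracting \eqref{3.W} from \eqref{3.eq}, we obtain
\begin{equation}\label{4.psi}
  \pa_s\psi_i=(\mathbf L\psi)_i+\kappa\psi_i-b_i\cdot\na\psi_i+\mathcal R_i,
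\end{equation}
where, with the remainder measured in $H^m$,
$$
  \mathcal R_i=e^{-\kappa s}\theta_i\diver(\psi_i\K_0\rho_\psi)
  +\nu\diver(\theta_i\na\psi_i+L\mathcal B_i\psi)+O(e^{-\kappa s}).
$$
Thus $\|\mathcal R\|_{H^{m-2}}\le Ce^{-\kappa s}$, and \eqref{2.comm} and
\eqref{3.en} give $(\na^j\mathcal R,\na^j\psi)_{L^2}\le Ce^{-\kappa s}$ for
$j=0,m$. Since $\kappa<1/4$, we infer from \eqref{3.diss}, \eqref{3.en}, and
Gronwall's lemma that
\begin{equation}\label{4.red}
  \max_{[s_1,S]}\|\psi\|_{H^m}^2\le C\Big(\|\varphi\|^2
  +\max_{[s_1,S]}\|\psi\|_{L^2(B_{R_0})}^2+e^{-\kappa s_1}\Big).
\end{equation}

For $i\in\{+,\perp\}$, \eqref{3.L} shows that \eqref{4.psi} reads
$$
  \pa_s\psi_i+(Y_i+b_i)\cdot\na\psi_i=-(1-\kappa-\theta_iW)\psi_i+\mathcal R_i,
$$
and $1-\kappa-\theta_iW\ge(1-\theta)/2$. Integrating along characteristics and
using \eqref{4.init} and $H^{m-2}\hookrightarrow L^\infty$, we find that
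\begin{equation}\label{4.slow}
  \|\psi_+(s)\|_\infty+\|\psi_\perp(s)\|_\infty\le Ce^{-\kappa s_1},
  \qquad s_1\le s\le S.
\end{equation}

Suppose that \eqref{4.claim} fails along a sequence $s_1^n\to\infty$, with
$\varphi^n$, $S^n$, and solutions $\psi^n$. Let $s^n\in[s_1^n,S^n]$ be arbitrary.
Along a subsequence, the intervals $[s_1^n-s^n,S^n-s^n]$ converge to a closed
interval $J\ni0$, which may be unbounded or a single point. The functions
$\psi_-^n(s^n+\cdot)$, extended by constants in time, are bounded in $H^m$. By
\eqref{4.b} and \eqref{4.psi}, their time derivatives are bounded in
$L^2_{\rm loc}(\R^3)$. Hence a subsequence converges weakly in $H^m$, locally
uniformly in time, to a function $\psi^\infty$ with
$\|\psi^\infty(s)\|_{H^m}\le1$. By \eqref{4.slow}, $\psi_+^n$ tends to zero weakly
in $H^m$. So the limit solves $\pa_s\psi^\infty=(\cL+\kappa)\psi^\infty$ on $J$ in
the sense of distributions. The $L^2$ estimate, with a cut-off at infinity, shows
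that such solutions are unique. Therefore $\psi^\infty$ is an orbit of the group
$e^{s(\cL+\kappa)}$.

If $J$ has a right end point, then $\Pi\psi^\infty$ vanishes there and hence on
$J$. If not, $\Pi\psi^\infty=0$ follows from \eqref{3.dich} and the boundedness of
$\psi^\infty$. If $J$ has a left end point, then $\psi^\infty$ belongs to $\cU$ at
that point by \eqref{4.init}. As $\Pi$ is injective on $\cU$, we get
$\psi^\infty=0$. If there is no left end point, $\psi^\infty=(I-\Pi)\psi^\infty=0$
follows again from \eqref{3.dich}.

Thus $\psi_-^n(s^n)\rightharpoonup0$ in $H^m$ for every choice of $s^n$. By
Rellich's theorem and \eqref{4.slow}, the maximum on the right-hand side of
\eqref{4.red} tends to zero. The choice $s^n=s_1^n$ gives $\varphi^n\to0$, because
$\cU$ is finite-dimensional. So the left-hand side of \eqref{4.red} tends to zero.
This contradiction proves \eqref{4.claim}.

{\em Step 4: Choice of $\varphi$.}
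We fix a large $s_1$. Let $\mathcal O$ be the set of all
$(\varphi,S)\in\cU\times[s_1,\infty)$ such that $\|\varphi\|<2$, the solution exists
up to $s=S$, and $\|\psi\|_{H^m}<1$ on $[s_1,S]$. By Lemma \ref{lem.local} and
interpolation, $\mathcal O$ is relatively open and
$\mathcal F(\varphi,S)=\Pi\psi_-(S)$ is continuous on it. By Lemma \ref{lem.resc},
the solutions with $(\varphi,S)\in\mathcal O$ and bounded $S$ are uniformly bounded
in $L^2(\Omega)$. Lemma \ref{lem.local} then shows that, for every limit point
$(\varphi,S)$ of $\mathcal O$, the solution exists up to $s=S$. According to
\eqref{4.claim} and \eqref{4.init}, the zeros of $\mathcal F$ satisfy
$\max\|\psi\|_{H^m}\le\frac12$ and $\|\varphi\|\le1$. Consequently, the zeros with
$S\le S_0$ form a compact subset of $\mathcal O$ for every $S_0$.

By homotopy invariance, the Brouwer degree of $\mathcal F(\cdot,S)$ on the slice
$\{\varphi:(\varphi,S)\in\mathcal O\}$ does not depend on $S$. For $S=s_1$,
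\eqref{4.init} shows that the slice contains the ball $\|\varphi\|\le\frac12$ and
that $\mathcal F(\varphi,s_1)=\Pi\varphi+O(e^{-\kappa s_1})$. So the degree is
$\pm1$, and $\mathcal F(\cdot,S)$ has a zero $\varphi_S$ for every $S\ge s_1$. Let
$\varphi$ be an accumulation point of $\varphi_S$ as $S\to\infty$. The
corresponding solution exists on $[0,T)$ and satisfies
$$
  \|\omega-W\ee\|_{H^m}\le(T-t)^\kappa\quad\mbox{for }t_1\le t<T.
$$

Since $\bar u$ is bounded and $\chi=1$ near $X(t)$, we have
$\alpha u(X+Ly,t)\to-W(y)\ee$ locally uniformly. By \eqref{1.dec} and
\eqref{2.scale}, this is \eqref{1.prof} with $T^*=\eps T/D_-$. For $t$ close to
$T$, it follows that $\rho_u\le-c/\alpha$ in the ball of radius $L$ around $X(t)$.
Hence $\|u\|_q\ge c\alpha^{9/(8q)-1}$, which diverges for $q>9/8$. In particular,
$T^*$ is the maximal existence time. Finally, we test \eqref{1.V} with
$\zeta((x-X)/L)$, where $0\le\zeta\in C_c^\infty(B_1)$ and $\zeta\not\equiv0$. This
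gives $L^{1/2}\|\na V\|_2\ge cL^3/\alpha$. Thus
$\|\na V\|_2^2\ge cL^5/\alpha^2=c\delta^5\alpha^{-1/8}$, which is
\eqref{1.energy}. \qed

\begin{proof}[Proof of Corollary \ref{cor.iff}]
If $p>0$ and $\m$ is not constant, we apply Theorem \ref{thm.main} with
$N^*=\sigma_0$. For constant $\m$, global solutions exist by
\cite[Theorem~1]{JNS15}. If $p=0$, taking the trace of \eqref{1.N} shows that
$\frac12\tr(N)\sigma_0$ solves the model with any constant precession vector. By
the same theorem and uniqueness, $\tr N$ and hence $\na V$ are bounded. Equation
\eqref{1.N} is then linear with bounded coefficients, so $\|N(t)\|_2$ grows at most
exponentially and $T^*=\infty$.
\end{proof}

\begin{remark}[Time-dependent precession vector]\rm
Theorem \ref{thm.main} also holds for a prescribed unit vector field
$\m\in C^\infty(\overline\Omega\times[0,\infty))$ such that $\m(\cdot,0)$ is not
constant in $B$, with $\m(x_*(T^*),T^*)$ in \eqref{1.prof}. Indeed, $\pa_t\m$ only
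contributes to $\mathcal C_i$, and the coefficients of \eqref{2.u} depend on time
through $\eps t$. We construct $\bar u$ for $\m(\cdot,0)$. The time dependence of
$A_i$ changes $\cM$ and the term $f$ in the proof of Lemma \ref{lem.resc} by
$O(\eps)$, which affects none of the estimates.
\qed
\end{remark}

\begin{remark}[Scope of the result]\rm
The perturbation $N^1$ is of size $1/\eps$, and finitely many of its parameters are
tuned. We make no claim about small data or about the stability of the blow-up.
The loss of positivity, however, is stable: by Lemma \ref{lem.local}, the charge
density becomes negative somewhere for all data in an $L^2(\Omega)$ neighborhood of
$N^0$. The theorem should thus be read as a limit on the validity of the model at
high fields. It shows that the velocity saturation in the existence theorem of
\cite{Zam14} cannot simply be dropped.
\qed
\end{remark}

\begin{appendix}
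\section{Bounds away from the singularity and local solvability}

The first lemma shows that the large field generated in $B_R$ creates no large
densities elsewhere, provided that it moves the charges only over a short distance.

\begin{lemma}[Exterior bounds]\label{lem.outer}
Let $u$ solve \eqref{2.u} on $[0,t_*]$, $t_*\le1$, with $u=\eps u_D$ on $\pa\Omega$.
Let $u(0)$ be bounded, smooth in $B$, and equal to $\eps u^*$ outside $B_R$. Assume
that
$$
  \int_0^{t_*}\|\K(\chi\rho_u)\|_{L^\infty(\Omega)}dt\le R,\qquad
  \int_0^{t_*}\big(\|\chi u\|_{L^\infty(\Omega\setminus B_R)}+\|\chi u\|_2^2\big)dt\le K.
$$
Then, for $\eps\le\eps_0(K)$, all $j\ge0$, and all $t\le t_*$,
$$
  \|u(t)\|_{L^{10/3}(\Omega\setminus B_{3R})}
  +\|u(t)\|_{H^j(B_{11R}\setminus\overline B_{7R})}\le C(j,K)\,\eps.
$$
\end{lemma}

\begin{proof}
Constants may depend on $K$ and $j$. Let $U=u/\eps$, $E_1=\K(\chi\rho_u)$, and
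$E_2=\K((1-\chi)\rho_U)+E_D$. Then
\begin{equation}\label{a.U}
  \pa_tU_i+\theta_i\diver(U_iE_1)-A_i(E_1)U
  =\eps\big(\mathcal D_iU-\theta_i\diver(U_iE_2)+A_i(E_2)U\big).
\end{equation}
In this proof, $i$ runs over the five scalar components.

{\em Step 1: Integral bounds.}
Let $d(t)=\int_0^t\|E_1\|_\infty dt'\le R$ and $\zeta(x,t)=\zeta_0(|x|-d(t))$, where
$\zeta_0$ is smooth and nondecreasing, vanishes on $(-\infty,R]$, and equals one on
$[2R,\infty)$. Then
\begin{equation}\label{a.zeta}
  \pa_t\zeta+\theta_iE_1\cdot\na\zeta\le0.
\end{equation}
Set $z=U-u_D$ and $Y=1+\sum_i\int_\Omega\zeta^2|z_i|^qdx$ for $q\ge2$. We test
\eqref{a.U} with $\zeta^2|z_i|^{q-2}z_i$. On the left-hand side, we use
\eqref{a.zeta}, $\diver E_1=\chi\rho_u$, and $u_D\in W^{1,\infty}(\Omega)$. On the
right-hand side, we integrate by parts and use Young's inequality. The result is
\begin{equation}\label{a.Y}
\begin{aligned}
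  Y'&+c\eps\sum_i\int_\Omega\zeta^2|z_i|^{q-2}|\na z_i|^2dx\\
  &\le C\big(1+\|E_1\|_\infty+\|\chi u\|_{L^\infty(\Omega\setminus B_R)}
  +\eps\|E_2\|_\infty^2\big)Y+C\eps\int_{\supp\na\zeta}|z|^qdx,
\end{aligned}
\end{equation}
and $Y(0)\le C$. We work on the maximal interval on which
$\eps\|E_2\|_\infty^2\le1$. There, the factor in front of $Y$ has a bounded time
integral. We apply \eqref{a.Y} with three cut-off functions
$\zeta_1,\zeta_2,\zeta_3$ of the above form, where $\zeta_1=1$ on $\supp\zeta_2$
and $\zeta_2=1$ on $\supp\zeta_3$.

For $\zeta_1$ and $q=2$, the time integral of the last term is at most $C/\eps$ by
assumption. So $\|\zeta_1z\|_2^2\le C/\eps$. For $\zeta_2$ and $q=2$, that integral
is therefore bounded, and
\begin{equation}\label{a.L2}
  \sup_t\|\zeta_2z\|_2^2+\eps\int\|\na(\zeta_2z)\|_2^2dt\le C.
\end{equation}
The Gagliardo--Nirenberg inequality gives
$\eps\int\|\zeta_2z\|_{10/3}^{10/3}dt\le C$. Now \eqref{a.Y} with $\zeta_3$ and
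$q=10/3$ yields $\|U\|_{L^{10/3}(\Omega\setminus B_{3R})}\le C$. As $10/3>3$,
elliptic regularity gives $\|E_2\|_\infty\le C$. For small $\eps$, the maximal
interval is thus $[0,t_*]$.

{\em Step 2: Derivatives.}
Write $E=E_3+\eps E_4$ with $E_3=\K(1_{B_{3R}}\rho_u)$, so that \eqref{a.U} holds
with $(E_3,E_4)$ in place of $(E_1,E_2)$. By Step 1, $\|E_4\|_\infty\le C$, and
$d(t):=\int_0^t\|E_3\|_\infty dt'\le2R$. For $4R\le|x|\le14R$, we have
$|\na^jE_3|\le C\|\chi u\|_2$, and $E_4$ is a gradient field with
$\diver E_4=\rho_U-g/\lambda^2$. Take a strictly increasing sequence
$R_j\in(4R,5R)$ and the annuli
$\Omega_j(t)=\{R_j+d(t)<|x|<18R-R_j-d(t)\}$, which contain
$B_{11R}\setminus B_{7R}$. We show by induction that
\begin{equation}\label{a.ind}
  \sup_t\|U\|_{H^j(\Omega_j(t))}^2
  +\eps\int_0^{t_*}\|U\|_{H^{j+1}(\Omega_j(t))}^2dt\le C.
\end{equation}
For $j=0$, this follows from \eqref{a.L2}. Assume \eqref{a.ind} for some $j$. Let
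$\Omega'(t)$ be the annulus halfway between $\Omega_{j+1}(t)$ and $\Omega_j(t)$.
Let $\zeta$ be the product of a nondecreasing function of $|x|-d(t)$ and a
nonincreasing function of $|x|+d(t)$, equal to one on $\Omega_{j+1}(t)$ and
supported in $\Omega'(t)$. It satisfies \eqref{a.zeta} with $E_3$ in place of
$E_1$. By the Leibniz estimate and interior elliptic regularity,
\begin{align*}
  \|U\otimes E_4\|_{H^{j+1}(\Omega')}
  &\le C\|U\|_{H^{j+1}(\Omega')}\|E_4\|_\infty
  +C\|U\|_{L^3(\Omega')}\|E_4\|_{W^{j+1,6}(\Omega')}\\
  &\le C\big(1+\|U\|_{H^{j+1}(\Omega_j)}\big).
\end{align*}
We differentiate the equation $j+1$ times and test with $\zeta^2\na^{j+1}U_i$. For
$Y=\|\zeta\na^{j+1}U\|_2^2$, this gives
$$
  Y'+c\eps\|\zeta\na^{j+2}U\|_2^2\le C\|\chi u\|_2\big(Y+\|U\|_{H^j(\Omega_j)}^2\big)
  +C\eps\big(1+\|U\|_{H^{j+1}(\Omega_j)}^2\big).
$$
Since $u^*$ is smooth in $B$, we have $Y(0)\le C$, and Gronwall's lemma yields
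\eqref{a.ind} for $j+1$.
\end{proof}

The second lemma collects the standard local theory.

\begin{lemma}[Local solvability]\label{lem.local}
Let \eqref{1.A} hold, and let $N^0\in L^2(\Omega)$ be Hermitian. Then
\eqref{1.N}--\eqref{1.bic} has a unique weak solution on a maximal interval
$[0,T^*)$, and $\|N(t)\|_2\to\infty$ as $t\to T^*$ if $T^*<\infty$. For $T'<T^*$,
solutions with nearby data exist on $[0,T']$ and depend continuously on the data in
$C^0([0,T'];L^2(\Omega))$. If $N^0$ is bounded, then $N\in C^0([0,T'];L^q(\Omega))$
for all $q<\infty$. If in addition $N^0$, $\m$, and $g$ are smooth in $B$, then $N$
is smooth in $B\times[0,T']$, with local bounds that depend only on the data, $T'$,
and $\max_{[0,T']}\|N\|_2$.
\end{lemma}

\begin{proof}
The map $N\mapsto DP^{-1/2}NP^{-1/2}$ is symmetric and uniformly positive definite
for the Frobenius product. So the linear problem with the drift term regarded as a
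source in $L^2(0,T';H^{-1})$ is uniquely solvable. We have
$$
  \|N\na V\|_2\le\|N\|_3\|\na V\|_6\le C\|N\|_2^{1/2}\|N\|_{H^1}^{1/2}\|V\|_{H^2},
  \qquad\|V\|_{H^2}\le C(1+\|N\|_2).
$$
Thus the drift term is locally Lipschitz continuous from
$C^0([0,T'];L^2)\cap L^2(0,T';H^1)$ to $L^2(0,T';H^{-1})$, with a constant
$O((T')^{1/4})$. Banach's fixed-point theorem gives existence, uniqueness, and
continuous dependence on an interval whose length depends only on $\|N^0\|_2$. The
first two statements follow by iteration.

Since $N\in L^2(0,T';L^6)$, we have $\na V\in L^2(0,T';L^\infty)$. The computation
leading to \eqref{a.Y}, with $\eps=1$, $E_1=0$, $E_2=E$, $\zeta=1$, and truncated
powers as test functions, then bounds $N$ in $L^\infty(0,T';L^q)$ for all
$q<\infty$. Continuity in $L^q$ follows by interpolation. The induction
\eqref{a.ind}, with $E_3=0$, fixed nested balls in $B$, and difference quotients,
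gives the interior bounds for all spatial derivatives. The time derivatives are
obtained from the equations.
\end{proof}
\end{appendix}

\begin{thebibliography}{11}

\bibitem{BaPe88} G.~Barles and B.~Perthame. Exit time problems in optimal control
and vanishing viscosity method. {\em SIAM J. Control Optim.} 26 (1988), 1133--1148.

\bibitem{BCKSV99} M.~Brenner, P.~Constantin, L.~Kadanoff, A.~Schenkel, and
S.~Venkataramani. Diffusion, attraction and collapse. {\em Nonlinearity} 12 (1999),
1071--1098.

\bibitem{CGSS23} G.~Cao-Labora, J.~G\'omez-Serrano, J.~Shi, and G.~Staffilani.
Non-radial implosion for compressible Euler and Navier--Stokes in $\mathbb T^3$ and
$\R^3$. arXiv:2310.05325.

\bibitem{CJS16} C.~Chainais-Hillairet, A.~J\"ungel, and P.~Shpartko. A
finite-volume scheme for a spinorial matrix drift-diffusion model for
semiconductors. {\em Numer. Meth. Partial Diff. Eqs.} 32 (2016), 819--846.

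\bibitem{ElH14} R.~El Hajj. Diffusion models for spin transport derived from the
spinor Boltzmann equation. {\em Commun. Math. Sci.} 12 (2014), 565--592.

\bibitem{EnNa00} K.-J.~Engel and R.~Nagel. {\em One-Parameter Semigroups for Linear
Evolution Equations}. Springer, New York, 2000.

\bibitem{GaGr86} H.~Gajewski and K.~Gr\"oger. On the basic equations for carrier
transport in semiconductors. {\em J. Math. Anal. Appl.} 113 (1986), 12--35.

\bibitem{Gli08} A.~Glitzky. Analysis of a spin-polarized drift-diffusion model.
{\em Adv. Math. Sci. Appl.} 18 (2008), 401--427.

\bibitem{GlSc24} I.~Glogi\'c and B.~Sch\"orkhuber. Stable singularity formation for
the Keller--Segel system in three dimensions. {\em Arch. Ration. Mech. Anal.} 248
(2024), no.~4. arXiv:2209.11206.

\bibitem{HoJu20} P.~Holzinger and A.~J\"ungel. Large-time asymptotics for a matrix
spin drift-diffusion model. {\em J. Math. Anal. Appl.} 486 (2020), no.~123887.
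arXiv:1908.10096.

\bibitem{JMR93} J.-L.~Joly, G.~M\'etivier, and J.~Rauch. Resonant one-dimensional
nonlinear geometric optics. {\em J. Funct. Anal.} 114 (1993), 106--231.

\bibitem{JNS15} A.~J\"ungel, C.~Negulescu, and P.~Shpartko. Bounded weak solutions
to a matrix drift-diffusion model for spin-coherent electron transport in
semiconductors. {\em Math. Models Meth. Appl. Sci.} 25 (2015), 929--958.
Numbering as in arXiv:1312.2461.

\bibitem{LiZh24} Z.~Li and T.~Zhou. Finite-time blowup for
Keller--Segel--Navier--Stokes system in three dimensions. arXiv:2404.17228.

\bibitem{LiZh25} Z.~Li and T.~Zhou. Nonradial stability of self-similar blowup to
Keller--Segel equation in three dimensions. arXiv:2501.07073.

\bibitem{LWZ25} J.~Liu, Y.~Wang, and T.~Zhou. Finite time blowup for Keller--Segel
equation with logistic damping in three dimensions. arXiv:2504.12231.

\bibitem{MaBe02} A.~Majda and A.~Bertozzi. {\em Vorticity and Incompressible Flow}.
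Cambridge University Press, Cambridge, 2002.

\bibitem{MRRS22} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel. On the
implosion of a compressible fluid II: Singularity formation. {\em Ann. Math.} 196
(2022), 779--889.

\bibitem{PoNe11} S.~Possanner and C.~Negulescu. Diffusion limit of a generalized
matrix Boltzmann equation for spin-polarized transport. {\em Kinetic Related
Models} 4 (2011), 1159--1191.

\bibitem{Zam14} N.~Zamponi. Analysis of a drift-diffusion model with velocity
saturation for spin-polarized transport in semiconductors. {\em J. Math. Anal.
Appl.} 420 (2014), 1167--1181.

\bibitem{ZaJu16} N.~Zamponi and A.~J\"ungel. Analysis of a coupled spin
drift-diffusion Maxwell--Landau--Lifshitz system. {\em J. Diff. Eqs.} 260 (2016),
6828--6854.

\end{thebibliography}
\end{document}
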